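\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\tnorm}[1]{|\!|\!| #1 |\!|\!|}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem*{remarks}{Remarks}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
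\newtheorem{question}[definition]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{On the Markov group conjecture without positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kendall's Markov group conjecture, recently confirmed by Kmita and Lizama, says that a Markov $C_0$-semigroup on $\ell^1$ can extend to a group only if its generator is bounded. A norm estimate of Gl\"uck for bounded generators suggests that this phenomenon might not depend on positivity.

We show that contractivity is enough. For $1\le p<\infty$, $p\neq2$, every contractive $C_0$-semigroup $(T_t)$ on $\ell^p$ that extends to a group is a bounded perturbation of a group of diagonal isometries. If the semigroup is real, its generator is bounded. The norm of the perturbation is at most polynomial in $\norm{T_1^{-1}}$. No other separable infinite dimensional $L^p$-space has this perturbation property. On general $L^p$-spaces with $p \neq 2$ we characterise the semigroups for which the conclusion holds.

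The proof perturbs an orbit by Gaussian noise and plays a lower $\ell^p$-estimate for the noise against an upper $\ell^2$-estimate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The Markov group conjecture and its contractive version}

Let $T=(T_t)_{t\in[0,\infty)}$ be a Markov $C_0$-semigroup on $\ell^1$ such that $T_1$ is bijective. The \emph{Markov group conjecture}, which goes back to Kendall \cite{Kendall} and Speakman \cite{Speakman}, states that the generator of $T$ is bounded. Kingman \cite{Kingman} isolated a dimension-free matrix version of the problem, which Gl\"uck settled in \cite[Theorem~1.3]{Glueck2020}. The conjecture itself has recently been proved by Kmita and Lizama \cite{KL}, who analyse the holding times of the underlying Markov chain.

Gl\"uck also found a second proof of the matrix version, in which positivity plays no role. Call a semigroup \emph{real} if it preserves real-valued functions, and \emph{contractive} if $\norm{T_t}\le1$ for all $t\ge0$. By \cite[Theorem~3.1]{Glueck2020}, if a \emph{bounded} operator $Q$ on an $L^p$-space with $p\ne2$ generates a real and contractive semigroup, then $\norm{Q}$ can be estimated in terms of $p$ and $\norm{e^{-Q}}$ alone. This leads to the following question.

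\begin{question}\label{q:main}
Let $p\in[1,\infty)\setminus\{2\}$ and let $T$ be a contractive $C_0$-semigroup on $\ell^p$ such that $T_1$ is bijective. Is the generator bounded if $T$ is real? What does it look like if $T$ is not real?
\end{question}

\begin{remarks}
\begin{enumerate}[(a)]
\item For $1<p<\infty$, a contraction on $\ell^p$ need not be dominated by any positive operator. So no Markov chain is available in Question~\ref{q:main}.
\item Every real sequence $v$, bounded or not, gives an isometric group $(e^{itv})_{t\in\bbR}$ of multiplication operators. By the Banach--Lamperti description of isometries \cite{Lamperti}, there are no other isometric $C_0$-groups on $\ell^p$ for $p\ne2$. Bounded perturbations of these groups are again groups, so the best possible answer is that nothing else occurs.
\end{enumerate}
\end{remarks}

\subsection*{Main result}

We prove that this is the answer. Functions are identified with the multiplication operators they induce, taken with maximal domain.

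\begin{theorem}\label{thm:main}
For each $p\in[1,\infty)\setminus\{2\}$ there is a number $\kappa=\kappa(p)$ with the following property.

Let $T$ be a contractive $C_0$-semigroup on the complex space $\ell^p$, with generator $Q$. If $T_1$ is bijective and $\norm{T_1^{-1}}\le M$, then
\[
Q=iv+B
\]
for a real sequence $v$ and a bounded operator $B$ with $\norm{B}\le(2M)^\kappa$. If $T$ is real, then $Q$ is bounded and $\norm{Q}\le(2M)^\kappa$.
\end{theorem}

Translation groups show that discreteness must be used somewhere. The next theorem locates the exact place.

\begin{theorem}\label{thm:Lp}
Let $p\in[1,\infty)\setminus\{2\}$ and let $E\neq\{0\}$ be a complex $L^p$-space over a $\sigma$-finite measure space. Let $T$ be a contractive $C_0$-semigroup on $E$ with generator $Q$, such that $T_1$ is bijective and $\norm{T_1^{-1}}\le M$. The following assertions are equivalent.
\begin{enumerate}[\upshape(i)]
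\item For each $0\le x\in E$ we have $\sup_{|y|\le x}\norm{T_ty-y}\to0$ as $t\downarrow0$.
\item $Q=iv+B$ for a real measurable function $v$ and a bounded operator $B$.
\end{enumerate}
If they hold, one can achieve $\norm{B}\le(2M)^\kappa$, where $\kappa$ depends only on $p$. If $T$ is real, one can achieve $v=0$ at the same time.
\end{theorem}

In $\ell^p$ the sets $\{y:|y|\le x\}$ are compact, so (i) follows from strong continuity. Thus Theorem~\ref{thm:main} is a special case of Theorem~\ref{thm:Lp}.

\subsection*{Relation to earlier results}

Theorem~\ref{thm:main} contains the Markov group conjecture, and its proof is independent of \cite{KL}. For Markov semigroups, \cite{KL} gives more in two respects: $T_1$ only needs to be bounded below, and the estimate is $\norm{Q}\le M^2/2$. We do not know whether a lower bound for $T_1$ suffices in Theorem~\ref{thm:main}, and we make no attempt to optimise $\kappa$.

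Condition (i) also holds whenever $Q$ is bounded. Hence Theorem~\ref{thm:Lp} gives a polynomial bound for the constant in \cite[Theorem~3.1]{Glueck2020}, which was obtained there by an ultraproduct argument and the spectral theory of \cite{Glueck2016}. It also extends that result to non-real semigroups.

If $Q$ is bounded and real and satisfies the two-sided estimate $\norm{e^{tQ}}\le e^{c|t|}$ for all $t\in\bbR$, then a bound for $\norm{Q}$ follows from the theorem of Mart\'in, Mer\'i and Popov that real $L^p$-spaces with $p\ne2$ have non-zero numerical index \cite{MMP}. In our situation it is not even known in advance that $\norm{T_t^{-1}}\to1$ as $t\downarrow0$. This is a consequence of Theorem~\ref{thm:main}, and it fails on $L^p(\bbR)$.

\subsection*{Organization of the paper}

Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:Lp}. In Section~\ref{sec:other} we treat the real space $c_0$ and show that the class of $L^p$-spaces in Theorem~\ref{thm:main} cannot be enlarged. Two elementary lemmas on scalar sequences are proved in the appendix.

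\subsection*{Prerequisites}

We use standard facts about $C_0$-semigroups \cite{EN} and Gaussian random variables. The duality between $L^p$ and $L^{p'}$ is $\langle x,y\rangle=\int xy$. An operator on a real $L^p$-space has the same norm as its complexification, because $|a+ib|^p$ is a constant multiple of the mean of $|a\cos s+b\sin s|^p$ over $s\in[0,2\pi]$. So our results on real semigroups also hold on real spaces.

\section{Proof of the main result}\label{sec:proof}

After a change of density we may assume that $E=L^p(\Omega,\mu)$ for a probability measure $\mu$. The case $p>2$ will follow by duality, so let $1\le p<2$ until Subsection~\ref{sub:end}.

Here is the idea, in the language of $\ell^p$. Let $S=T_{1/L}$ and let $G$ be the set of coordinates whose lifetime is about one step of $S$. We perturb an orbit of $S$ by noise of relative size $\varepsilon$ whenever it visits $G$. Each visit raises the $p$-th power of the norm by an amount of order $\varepsilon^2$. Since $S$ is invertible, all the noise can instead be placed in the initial value. Contractivity then forces a loss of order $\varepsilon^p$ per visit, up to a small power of $L$. As $p<2$, the visits must be rare. A summation over dyadic $L$ shows that orbits mostly stay on long-lived coordinates, and from this we deduce that there are no short-lived ones.

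\subsection{The diagonal of a contraction}

We first recall a classical construction (compare \cite{KS,Voigt}), which works for every $p\in[1,\infty)$. For a bounded operator $V$ on $E$ and a finite partition $\pi$ of $\Omega$ into sets of positive measure, put
\[
\Delta_\pi(V):=\sum_{A\in\pi}\frac{\langle V\one_A,\one_A\rangle}{\mu(A)}\one_A\in L^\infty,
\qquad V_\pi x:=\sum_{A\in\pi}\one_AV(\one_Ax).
\]
The operator $V_\pi$ is the mean of $\sigma V\sigma$ over all functions $\sigma=\sum_{A\in\pi}\pm\one_A$. Both $\Delta_\pi(V)$ and $V_\pi$ have norm at most $\norm{V}$. Fix an ultrafilter $\calU$ on the set of partitions that contains, for each $\pi$, the set of all refinements of $\pi$. The \emph{diagonal} $\Delta(V)\in L^\infty$ is the weak${}^*$ limit of $\Delta_\pi(V)$ along $\calU$. On $\ell^p$ it is just the diagonal of the matrix of $V$.

The map $\Delta$ is linear and contractive, and it sends real operators to real functions. Moreover, $\Delta(\id)=\one$ and
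\[
\Delta(fV)=\Delta(Vf)=f\Delta(V)\quad(f\in L^\infty),\qquad
V_\pi x\to\Delta(V)x\ \text{ weakly along }\calU\quad(x\in E).
\]
Both assertions are immediate for simple functions (and simple test functions), and they extend by density. For $1<p<\infty$, an operator and its adjoint have the same diagonal.

\begin{lemma}\label{lem:diag}
There is $C_0=C_0(p)\ge1$ such that the following holds for every contraction $S$ on $E$, with $D:=\Delta(S)$, and every $\eta\in(0,1]$.
\begin{enumerate}[\upshape(a)]
\item If $|D|\ge1-\eta$ on $\Omega$, then $\norm{S-D}\le C_0\eta$.
\item If $|D|\ge1-\eta$ on a set $H$, then $\norm{(S-D)x}\le C_0\eta^{1/p}\norm{x}$ for all $x \in E$ that vanish outside $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying $S$ by a unimodular function, we may assume $D\ge0$. Let $x,y$ be simple functions, and let $\pi$ be so fine that they take constant values $x_A,y_A$ on each $A\in\pi$. Put $D_\pi:=\Delta_\pi(S)$ and note that
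\[
\langle(S-D_\pi)x,y\rangle=\sum_{A\neq A'}x_Ay_{A'}\langle S\one_A,\one_{A'}\rangle .
\]
If $p=1$, the modulus of this sum is at most $\norm{y}_\infty\int(1-\re D_\pi)|x|$. Hence $\norm{(S-D)x}\le\int(1-D)|x|$, which gives (a) and (b).

Let $p>1$ and set $J(s):=|s|^{p-2}\overline s$, with $J(0):=0$. This is a multiplicative bijection of $\bbC$. Since $p\ne2$, there are bounded real random variables $\alpha,\beta$ with
\[
\bbE\alpha=0,\qquad\bbE J(\alpha)=2,\qquad\bbE\beta=2,\qquad\bbE J(\beta)=0 .
\]
Indeed, take suitable multiples of variables that equal $-1$ with probability $2/3$ and otherwise equal $2$ and $2^{1/(p-1)}$, respectively. Independently for each $A\in\pi$, let $\xi_A$ be a copy of $\beta x_A$ or of $\alpha J^{-1}(y_A)$, each with probability $1/2$. Then
\[
\bbE\xi_A=x_A,\qquad\bbE J(\xi_A)=y_A,\qquad\bbE|\xi_A|^p\le C(|x_A|^p+|y_A|^{p'})
\]
with $C=C(p)\geq 1$. The function $\xi:=\sum_A\xi_A\one_A$ satisfies $\re\langle S\xi,J(\xi)\rangle\le\norm{\xi}^p$. Taking expectations gives
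\[
\re\langle(S-D_\pi)x,y\rangle\le\int(1-\re D_\pi)\,\bbE|\xi|^p\le C\int(1-\re D_\pi)(|x|^p+|y|^{p'}).
\]
We pass to the limit along $\calU$ and use density to obtain
\[
\re\langle(S-D)x,y\rangle\le C\int(1-D)(|x|^p+|y|^{p'})\qquad(x\in L^p,\ y\in L^{p'}).
\]
Now let $\norm{y}=1$. Taking $\norm{x}=1$ proves (a), and taking $\norm{x}=\eta^{-1/p}$ proves (b), with $C_0=2C$.
\end{proof}

Set $\eta_0:=(4C_0)^{-2}$. The next lemma says that a contraction loses norm whenever it cancels a function on a set where its diagonal is large. It is our substitute for positivity.

\begin{lemma}\label{lem:cancel}
There is $K=K(p)\ge1$ with the following property. If $S$ is a contraction on $E$, if $x\in E$, and if $|\Delta(S)|\ge1-\eta_0$ and $|x|\ge K|Sx|$ on a measurable set $F$, then
\[
\norm{\one_Fx}^p\le K\big(\norm{x}^p-\norm{Sx}^p\big).
\]
\end{lemma}

\begin{proof}
Put $u:=\one_Fx$. Lemma~\ref{lem:diag}(b) and the choice of $\eta_0$ give $\norm{\one_FSu}\ge\norm{u}/2$. For $\varepsilon\in(0,1)$ we average over both signs in $x\pm\varepsilon u$. The mean of $(1\pm\varepsilon)^p$ is at most $1+\varepsilon^2$, and the mean of $|Sx\pm\varepsilon Su|^p$ is at least $\max\{|Sx|^p,\varepsilon^p|Su|^p\}$. By contractivity,
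\[
\norm{x}^p+\varepsilon^2\norm{u}^p\ge\norm{\one_{\Omega\setminus F}Sx}^p+\varepsilon^p\norm{\one_FSu}^p
\ge\norm{Sx}^p+\big((\varepsilon/2)^p-K^{-p}\big)\norm{u}^p .
\]
As $p<2$, we can fix $\varepsilon$ such that $c:=(\varepsilon/2)^p-\varepsilon^2>0$. Then $K:=2/c$ works.
\end{proof}

\subsection{Gaussian noise}\label{sub:noise}

Throughout this subsection, let $M\ge1$, $\eta\in(0,\eta_0]$ and $L\in\bbN$, and let $S$ be an invertible contraction on $E$ with $\norm{S^{-L}}\le M$. Then $\norm{S^j}\le M$ for all $j\ge-L$. We put
\[
G:=\big\{|\Delta(S^2)|\le1-\eta<|\Delta(S)|\big\}\subseteq\Omega .
\]
We write $a\lesssim b$ if $a\le(M/\eta)^\kappa b$ for an exponent $\kappa$ that depends only on $p$. Since $M/\eta\ge16$, this notation absorbs all constants that depend only on $p$. Set
\[
\delta:=(2-p)/4,\qquad r:=2+\lceil9/\delta\rceil,
\]
and let $m\lesssim1$ be the integer that Lemma~\ref{lem:landau} assigns to $r$, $M$ and $\eta$.

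Let $g_1,g_2,\dots$ be independent, rotation invariant complex Gaussian variables, normalised by $\bbE|g_\nu|^p=1$. Then $|g_\nu|^2$ is exponentially distributed with mean at least $1$, so
\begin{equation}\label{eq:ball}
\bbP(|g_\nu|\le s)\le s^2\qquad(s\ge0).
\end{equation}
A \emph{Gaussian vector} is a finite sum $\xi=\sum_\nu g_\nu x_\nu$ with $x_\nu\in E$. Its \emph{amplitude} is the deterministic function $[\xi]:=(\sum_\nu|x_\nu|^2)^{1/2}$. For $\omega\in\Omega$, the variable $\xi(\omega)$ is distributed as $[\xi](\omega)g_1$. Therefore
\[
\tnorm{\xi}:=(\bbE\norm{\xi}^p)^{1/p}=\norm{[\xi]},
\]
and $\tnorm{V\xi}\le\norm{V}\tnorm{\xi}$ for every bounded operator $V$. We call Gaussian vectors \emph{independent} if they involve disjoint sets of the $g_\nu$. In this case their squared amplitudes add up.

\begin{definition}
A Gaussian vector $w$ is \emph{rough} if there is a measurable set $F\subseteq G\cap\{[w]>0\}$ with $\norm{\one_F[w]}^p\ge\tnorm{w}^p/2$ such that, for each $\zeta\in\bbC$ with $|\zeta|\le2K$,
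\[
\max_{|j|\le m}\,[S^j(\id-\zeta S)^rw]\ge\frac{[w]}{2m}\qquad\text{a.e.\ on }F.
\]
\end{definition}

\begin{lemma}\label{lem:rough}
Let $L\ge m$. Every $0\le a\in E$ that vanishes outside $G$ is the amplitude of a rough Gaussian vector.
\end{lemma}

\begin{proof}
We may assume $a\ne0$. By Mazur's lemma, there are finitely many partitions $\pi_\nu$ and convex coefficients $\lambda_\nu$ for which
\[
e:=\sum_{j=-m}^{m+r}\Big|\sum_\nu\lambda_\nu(S^j)_{\pi_\nu}a-\Delta(S^j)a\Big|
\]
has norm as small as we wish. After relabelling the Gaussian variables, put
\[
w:=\sum_\nu\sum_{A\in\pi_\nu}\sqrt{\lambda_\nu}\,g_{\nu,A}\one_Aa .
\]
Then $[w]=a$. For $V=S^j(\id-\zeta S)^r$ with $|j|\le m$ and $|\zeta|\le2K$ we have
\[
[Vw]\ge\Big(\sum_\nu\lambda_\nu|V_{\pi_\nu}a|^2\Big)^{1/2}\ge\Big|\sum_\nu\lambda_\nu V_{\pi_\nu}a\Big|\ge|\Delta(V)|a-(1+2K)^re .
\]
For almost every $\omega\in G$, Lemma~\ref{lem:landau} applies to the sequence $\varphi(j):=\Delta(S^j)(\omega)$, $j\ge-m$, extended by zero. It gives $\max_{|j|\le m}|\Delta(S^j(\id-\zeta S)^r)|\ge1/m$ on $G$. So the required inequality holds on $F:=\{a>0,\ 2m(1+2K)^re\le a\}$. Finally, $\norm{\one_{\Omega\setminus F}a}\le2m(1+2K)^r\norm{e}$ is as small as we wish.
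\end{proof}

The key estimate says that rough vectors which belong to different times satisfy almost the same lower bound as disjoint vectors.

\begin{proposition}\label{prop:lower}
Let $L\ge m$, let $w_0,\dots,w_{L-1}$ be independent rough Gaussian vectors, and put $z:=\sum_{k=0}^{L-1}S^{-k}w_k$. Then
\[
\sum_{k=0}^{L-1}\tnorm{w_k}^p\lesssim L^\delta\tnorm{z}^p .
\]
\end{proposition}

\begin{proof}
Let $a_k:=[w_k]$ and let $F_k$ be the set from the definition of roughness. Put $d:=2m+r$. Let $C=C(K,r)$ be the constant from Lemma~\ref{lem:net} and let $0<\theta\le\theta_0:=(8m^2C^3)^{-1/2}$. That lemma provides a finite set $Z\subseteq\bbC$ and a finite set $\calP$ of polynomials.

For $0\le k<L$ and $\omega\in F_k$, consider the random linear functional
\[
\Lambda(P):=\frac{\big(S^{k-m}P(S)z\big)(\omega)}{\theta^2a_k(\omega)}\qquad(P\in\bbC[X]).
\]
(Here we fix representatives of the coefficients of all the vectors $S^jz$ and extend linearly.) Either $\Lambda$ violates the hypothesis~\eqref{eq:size} of Lemma~\ref{lem:net}, or one of the alternatives (a) and (b) of that lemma holds. Denote the probabilities of these three events by $q^0_k(\omega)$, $q^a_k(\omega)$ and $q^b_k(\omega)$. We estimate them in turn.

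By Markov's inequality, $a_k^pq_k^0\le\theta^{(r-2)p}\sum_{j=0}^{d+1}[S^{k-m+j}z]^p$. Hence
\begin{equation}\label{eq:q0}
\sum_k\int_{F_k}a_k^pq^0_k\le\theta^{r-2}L(d+2)M^p\tnorm{z}^p .
\end{equation}

Next, fix a realisation of $z$. For $P\in\calP$, let $F_{k,P}$ be the set of all $\omega\in F_k$ at which alternative (a) holds with this $P$. On $F_{k,P}$, the function $x_k:=S^{k-m}P(S)z$ satisfies $|x_k|\ge\theta^2a_k$ and $|x_k|\ge K|Sx_k|$. Since $F_{k,P}\subseteq G$, Lemma~\ref{lem:cancel} yields
\[
\theta^{2p}\sum_k\int_{F_{k,P}}a_k^p\le K\sum_k\big(\norm{x_k}^p-\norm{x_{k+1}}^p\big)\le K\norm{x_0}^p\le K(CM)^p\norm{z}^p .
\]
We sum over the at most $Cd^2\theta^{-5}$ elements of $\calP$ and take expectations. This gives
\begin{equation}\label{eq:qa}
\sum_k\int_{F_k}a_k^pq_k^a\lesssim\theta^{-9}\tnorm{z}^p .
\end{equation}

Finally, for almost every $\omega\in F_k$ and each $\zeta\in Z$, independence and roughness provide a non-random index $j\in\{0,\dots,2m\}$ such that
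\[
[S^{k-m+j}(\id-\zeta S)^rz](\omega)\ge[S^{j-m}(\id-\zeta S)^rw_k](\omega)\ge\frac{a_k(\omega)}{2m}.
\]
By~\eqref{eq:ball}, the probability that $|\Lambda(X^j(1-\zeta X)^r)|\le C$ is at most $(2mC\theta^2)^2$. Since $Z$ has at most $C\theta^{-2}$ elements, $q_k^b\le4m^2C^3\theta^2\le1/2$.

Thus $q_k^0+q_k^a\ge1/2$ on $F_k$, and \eqref{eq:q0} and~\eqref{eq:qa} imply
\[
\frac14\sum_k\tnorm{w_k}^p\le\frac12\sum_k\int_{F_k}a_k^p\lesssim\big(L\theta^{r-2}+\theta^{-9}\big)\tnorm{z}^p .
\]
Choose $\theta:=\theta_0L^{-1/(r-2)}$ and recall that $9/(r-2)\le\delta$.
\end{proof}

We can now show that orbits rarely visit $G$.

\begin{proposition}\label{prop:occupation}
For every $x\in E$ we have $\sum_{k=0}^{L-1}\norm{\one_GS^kx}^p\lesssim L^{1/2}\norm{x}^p$.
\end{proposition}

\begin{proof}
This is trivial for $L<m$, so let $L\ge m$. Let $\varepsilon>0$ and $\xi_0:=g_1x$. Given $\xi_k$, we use Lemma~\ref{lem:rough} to choose a rough vector $w_k$, independent of all the previous vectors, with $[w_k]=\varepsilon\one_G[\xi_k]$. Then we put
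\[
\xi_{k+1}:=S(\xi_k+w_k).
\]
Since $[\xi_k]\ge|S^kx|$, it suffices to estimate the finite number $\Theta:=\sum_{k=0}^{L-1}\norm{\one_G[\xi_k]}^p$.

We have $[\xi_k+w_k]^p=(1+\varepsilon^2\one_G)^{p/2}[\xi_k]^p\le(1+\varepsilon^2\one_G)[\xi_k]^p$. So contractivity gives $\tnorm{\xi_L}^p\le\norm{x}^p+\varepsilon^2\Theta$. With $z$ as in Proposition~\ref{prop:lower} we have $S^{-L}\xi_L=\xi_0+z$, and hence $\tnorm{z}\le\tnorm{\xi_0+z}\le M\tnorm{\xi_L}$. That proposition therefore yields
\[
\varepsilon^p\Theta\le C_1L^\delta\big(\norm{x}^p+\varepsilon^2\Theta\big)
\]
for a number $C_1\lesssim1$ that does not depend on $\varepsilon$. Define $\varepsilon$ by $\varepsilon^{p-2}=2C_1L^\delta$. Then the last term is absorbed by the left hand side, and
\[
\Theta\le\varepsilon^{-2}\norm{x}^p=(2C_1)^{2/(2-p)}L^{1/2}\norm{x}^p .\qedhere
\]
\end{proof}

\subsection{From single time steps to the generator}\label{sub:end}

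\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
If (ii) holds, the variation of constants formula gives $\norm{T_t-e^{itv}}\le t\norm{B}$. For $|y|\le x$ we have $|e^{itv}y-y|\le|e^{itv}-1|x$, so (i) follows by dominated convergence.

Now assume (i) and put $D_n:=\Delta(T_{2^{-n}})$ for $n\ge0$. The function $D_n-\one$ is a weak limit of means of functions $\sigma(T_{2^{-n}}\sigma-\sigma)$ with $|\sigma|=\one$. So (i) implies $D_n\to\one$ in $E$, and in particular
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}|D_n|=1\quad\text{a.e.}
\end{equation}
This is the only consequence of (i) that we use. Note also that $\norm{T_t^{-1}}\le M$ for $t\in[0,1]$.

If $p>2$, the adjoint semigroup on $L^{p'}$ is a contractive $C_0$-semigroup with the same $M$ and the same diagonals. The estimates~\eqref{eq:linear} below are invariant under taking adjoints. Hence we may assume $p<2$ in Steps~1--3.

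\smallskip
\emph{Step 1: orbits avoid the short-lived part of $\Omega$.} For $\eta\in(0,\eta_0]$ put
\[
N_n(\eta):=\{|D_n|\le1-\eta\},\qquad G_n(\eta):=N_n(\eta)\setminus N_{n+1}(\eta).
\]
Then $G_n(\eta)$ is the set $G$ of Subsection~\ref{sub:noise} for $S=T_{2^{-n-1}}$. We apply Proposition~\ref{prop:occupation} with $L=2^{n+1}$ to the vectors $T_sx$ and integrate over $s\in[0,1/L]$. This gives
\[
\int_0^1\norm{\one_{G_n(\eta)}T_tx}^p\,dt\lesssim2^{-n/2}\norm{x}^p .
\]
By~\eqref{eq:limsup}, the sets $G_l(\eta)$ with $l\ge n$ cover $N_n(\eta)$ up to a null set. So there is $\kappa_1=\kappa_1(p)$ such that
\begin{equation}\label{eq:avoid}
\int_0^1\norm{\one_{N_n(\eta)}T_tx}^p\,dt\le(M/\eta)^{\kappa_1}2^{-n/2}\norm{x}^p
\end{equation}
for all $x\in E$, $n\ge0$ and $\eta\in(0,\eta_0]$.

\smallskip
\emph{Step 2: there is no short-lived part.} From now on, the symbol $\lesssim$, the number $m$ and roughness refer to $\eta=\eta_0$. We claim that there is $n_0$ with $2^{n_0}\lesssim1$ such that $G_n(\eta_0)$ is a null set for all $n\ge n_0$.

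Let $L\ge m$ and $\eta'\in(0,\eta_0]$; both are chosen below. Suppose that $2^{n+1}\ge L$ and that $G_n(\eta_0)$ has positive measure. Put $S:=T_{2^{-n-1}}$, $D:=D_{n+1}$ and $N:=N_{n+1}(\eta')$. Then $\norm{S^{-L}}\le M$, and Lemma~\ref{lem:rough} gives a rough vector $w$ with $\tnorm{w}=1$. Taking expectations in~\eqref{eq:avoid}, we find $t\in[0,1]$ such that
\[
\tnorm{\one_NT_tw}\le\rho:=\big((M/\eta')^{\kappa_1}2^{-n/2}\big)^{1/p}.
\]
On functions that vanish on $N$, the operator $S^j-D^j=\sum_{l=0}^{j-1}S^{j-1-l}(S-D)D^l$ has norm at most $jC_0(\eta')^{1/p}$, by Lemma~\ref{lem:diag}(b). Therefore
\[
\tnorm{(S^j-D^j)T_tw}\le LC_0(\eta')^{1/p}+2\rho\qquad(1\le j\le L).
\]
Let $w_0,\dots,w_{L-1}$ be independent copies of $w$. As $D$ is a multiplication operator, the amplitude of $\sum_kD^{L-k}T_tw_k$ is at most $L^{1/2}[T_tw]$. So $z:=\sum_kS^{-k}w_k$ satisfies
\[
M^{-2}\tnorm{z}\le\tnorm{S^LT_tz}\le L^{1/2}+L^2C_0(\eta')^{1/p}+2L\rho .
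\]
By Proposition~\ref{prop:lower} there is $C_2\lesssim1$, independent of $L$, $\eta'$ and $n$, such that
\[
L\le C_2L^\delta\big(L^{1/2}+L^2C_0(\eta')^{1/p}+2L\rho\big)^p .
\]
Choose $L$ with $m\le L\lesssim1$ and $L^\delta>3^pC_2$, and put $\eta':=\min\{\eta_0,(L^2C_0)^{-p}\}$. There is $n_0$ with $2^{n_0}\lesssim1$ such that $2^{n+1}\ge L$ and $2L\rho\le1$ for all $n\ge n_0$. For such $n$ we obtain $L\le3^pC_2L^{\delta+p/2}=3^pC_2L^{1-\delta}$, which contradicts the choice of $L$. This proves the claim. By~\eqref{eq:limsup}, the sets $N_n(\eta_0)$ with $n\ge n_0$ are null, too.

\smallskip
\emph{Step 3: a linear rate.} By Step~2, $\varepsilon_n:=\norm{\one-|D_n|}_\infty\le\eta_0$ for $n\ge n_0$. The operator $R_n:=T_{2^{-n}}-D_n$ has diagonal $0$, and $\norm{R_n}\le C_0\varepsilon_n$ by Lemma~\ref{lem:diag}(a). The semigroup law gives $D_n=D_{n+1}^2+\Delta(R_{n+1}^2)$. Hence $1-\varepsilon_n\le(1-\varepsilon_{n+1})^2+C_0^2\varepsilon_{n+1}^2$, and so
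\[
\varepsilon_n\ge2\varepsilon_{n+1}(1-C_0^2\varepsilon_{n+1}).
\]
Since $C_0^2\eta_0=1/16$, this first shows that $\varepsilon_{n+1}\le\frac23\varepsilon_n$ for $n\ge n_0$. Thus $\prod_{n>n_0}(1-C_0^2\varepsilon_n)\ge1/2$, and the same inequality now gives $2^n\varepsilon_n\le2^{n_0}$. With $b:=C_02^{n_0}\lesssim1$ we have, for all $n\ge n_0$,
\begin{equation}\label{eq:linear}
\norm{T_{2^{-n}}-D_n}\le\frac{b}{2^n},\qquad\norm{\one-|D_n|}_\infty\le\frac{b}{2^n},\qquad\norm{D_n-D_{n+1}^2}_\infty\le\frac{b^2}{4^n}.
\end{equation}

\smallskip
\emph{Step 4: the generator.} We return to the original exponent $p$ and put $f_n:=2^n(D_n-\one)$. For $x$ in the domain of $Q$ and $n\ge n_0$,
\begin{equation}\label{eq:quotient}
\norm{2^n(T_{2^{-n}}x-x)-f_nx}\le b\norm{x}.
\end{equation}
So $(f_nx)$ is bounded in $E$, and $\sum_n2^{-n/4}|f_nx|$ is finite almost everywhere. The domain of $Q$ contains a sequence that converges to $\one$. Hence $f_n(\omega)=O(2^{n/4})$ for almost every $\omega$. The identity
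\[
f_n-f_{n+1}=2^n(D_n-D_{n+1}^2)+2^{-n-2}f_{n+1}^2
\]
and~\eqref{eq:linear} now show that $(f_n)$ converges almost everywhere to a finite function $f$. From
\[
2\re f_n+2^{-n}|f_n|^2=2^n(|D_n|^2-1)\in[-2b,0]
\]
we get $|\re f|\le b$. Put $v:=\im f$. If $T$ is real, then $v=0$.

In~\eqref{eq:quotient} we pass to a subsequence along which the difference quotients converge to $Qx$ almost everywhere. Fatou's lemma gives $\norm{Qx-fx}\le b\norm{x}$. So $vx\in E$, and $x\mapsto Qx-ivx$ extends to an operator $B$ on $E$ with $\norm{B}\le2b$. Thus $iv$ is an extension of $Q-B$. Both operators generate $C_0$-semigroups, so they are equal. Finally, $\eta_0$ depends only on $p$, so $2b\le(2M)^\kappa$ for a suitable $\kappa=\kappa(p)$.
\end{proof}

\begin{remarks}
\begin{enumerate}[(a)]
\item We never approximate $Q$ by bounded operators, so the obstacle described at the end of \cite[Section~2]{Glueck2020} does not arise. The question raised there, where discreteness enters, has a simple answer in our proof. It enters only through~\eqref{eq:limsup}, which lets us add up the estimates for the individual time scales.
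\item The contrast between $\ell^p$-behaviour of disjoint vectors and $\ell^2$-behaviour of dominated vectors is classical; see Kadec and Pe{\l}czy\'nski \cite{KP}. Proposition~\ref{prop:occupation} can be read as a weak $L^p$-analogue of Kato's smoothness condition \cite{Kato}.
\end{enumerate}
\end{remarks}

\section{On other spaces}\label{sec:other}

The real part of Theorem~\ref{thm:main} carries over to $c_0$ by duality.

\begin{corollary}
Let $T$ be a contractive $C_0$-semigroup on the real space $c_0$. If $T_1$ is bijective, then the generator of $T$ is bounded.
\end{corollary}

\begin{proof}
Let $e_j$ be a canonical unit vector in $\ell^1$. The vector $T_t'e_j$ has norm at most $1$, and its $j$-th entry tends to $1$ as $t\downarrow0$. Hence $T_t'e_j\to e_j$, so the adjoint semigroup is strongly continuous. By Theorem~\ref{thm:main} it is norm continuous, and therefore so is $T$.
\end{proof}

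Contractivity cannot be replaced by boundedness. Indeed, the direct sum of the plane rotations with speeds $1,2,3,\dots$ (see \cite[Example~3.2]{Glueck2020}) is a real and bounded group on every $\ell^p$, $1\le p<\infty$, and its generator is unbounded. The next example shows that on non-atomic spaces the conclusion fails even if we admit perturbations of arbitrary isometric groups.

\begin{example}\label{ex:shift}
On $L^p(\bbR)$, $1\le p<\infty$, define
\[
(T_tx)(s):=\begin{cases}\frac12x(s+t)&\text{if }s<0\le s+t,\\ x(s+t)&\text{otherwise.}\end{cases}
\]
This is a contractive $C_0$-semigroup of bijective operators, and $\norm{T_t^{-1}}=2$ for all $t>0$. If its generator differed from that of an isometric group by a bounded operator $B$, we would have $\norm{T_t^{-1}}\le e^{t\norm{B}}\to1$ as $t\downarrow0$.
\end{example}

So Theorem~\ref{thm:main} characterises the spaces to which it applies.

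\begin{corollary}
Let $E$ be a separable, infinite dimensional complex $L^p$-space, where $1\le p<\infty$. The following assertions are equivalent.
\begin{enumerate}[\upshape(i)]
\item Every contractive $C_0$-semigroup on $E$ that extends to a group is a bounded perturbation of an isometric $C_0$-group.
\item We have $p\ne2$, and $E$ is isometric to $\ell^p$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, (ii) implies (i). If (ii) fails, the isometric classification of separable $L^p$-spaces shows that $E$ is isometric to $L^p(\bbR)\oplus_pE_0$ for a (possibly zero) space $E_0$. The direct sum of Example~\ref{ex:shift} and the identity on $E_0$ then violates (i).
\end{proof}

\appendix

\section{Two lemmas on scalar sequences}

For a polynomial $P$, let $\norm{P}_1$ be the sum of the moduli of its coefficients.

\subsection{Sequences that are far from geometric}

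The first lemma is a quantitative scalar relative of Gelfand's $T=\id$ theorem. Its proof is a Landau--Kolmogorov type argument. The variable $X$ acts on sequences by $(X\varphi)(j)=\varphi(j+1)$.

\begin{lemma}\label{lem:landau}
Let $r\in\bbN$, $M\ge1$ and $\eta\in(0,1/2]$. There is a positive integer $m\le(M/\eta)^\kappa$, where $\kappa$ depends only on $r$, with the following property. If $\varphi\colon\bbZ\to\bbC$ satisfies $|\varphi|\le M$, $\varphi(0)=1$ and $|\varphi(2)|\le1-\eta$, then
\[
\max_{|j|\le m}\big|\big((1-\zeta X)^r\varphi\big)(j)\big|\ge1/m\qquad\text{for all }\zeta\in\bbC .
\]
\end{lemma}

\begin{proof}
Put
\[
l:=\lceil8M/\eta\rceil,\qquad n:=\lceil2^{r+4}Ml/\eta\rceil,\qquad m:=\lceil16\,l\,n^r/\eta\rceil+l+r+rn,
\]
and suppose that the inequality fails for some $\zeta$. Let $Y:=\zeta X$ if $|\zeta|\le1$, and $Y:=(\zeta X)^{-1}$ otherwise. In the second case $1-Y=-Y(1-\zeta X)$. In both cases $Y$ is a shift by one place times a scalar of modulus at most $1$, and $|((1-Y)^r\varphi)(j)|\le1/m$ for $|j|\le m-r$.

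Consider the polynomials $F:=(1+Y+\dots+Y^{n-1})/n$ and $W:=\sum_{s=0}^{r-1}(1-F)^s$ in $Y$. We have $\norm{W}_1\le2^r$, and $1-F=(1-Y)H$ for a polynomial $H$ with $\deg H<n$ and $\norm{H}_1\le n$. Multiplying the identity $1=FW+(1-F)^r$ by $1-Y$ gives
\[
1-Y=\frac{1-Y^n}{n}\,W+(1-Y)H^r(1-Y)^r .
\]
Consequently,
\[
\big|\big((1-Y)\varphi\big)(j)\big|\le\frac{2^{r+1}M}{n}+\frac{2n^r}{m}\le\frac{\eta}{4l}\qquad\text{for }|j|\le l .
\]
If $|\zeta|\le1$, this yields $|1-\zeta^2\varphi(2)|\le\eta/4$, which contradicts $|\varphi(2)|\le1-\eta$. If $|\zeta|>1$, it yields
\[
|1-\zeta^{-l}\varphi(-l)|\le\eta/4\qquad\text{and}\qquad|\varphi(2)-\zeta^{-2}|\le\eta/4 .
\]
The first inequality implies $|\zeta|^l\le2M$, so $|\zeta|\le1+2M/l\le1+\eta/4$. The second one then gives $|\varphi(2)|\ge1-3\eta/4$, again a contradiction.
\end{proof}

\subsection{Detecting cancellation with few polynomials}

A linear functional $\Lambda$ on $\bbC[X]$ is the same as a sequence $(\Lambda(X^j))_{j\ge0}$. If this sequence is far from geometric, some linear combination of its shifts drops sharply in one step. We need to find this combination in a small set that is fixed in advance. It is essential that the exponents $2$ and $5$ below do not depend on $r$.

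\begin{lemma}\label{lem:net}
Let $K\ge1$ and $r\in\bbN$. There is $C=C(K,r)\ge1$ such that, for every integer $d\ge r$ and every $\theta\in(0,1/2]$, there exist
\begin{itemize}
\item a set $Z$ of at most $C\theta^{-2}$ complex numbers of modulus at most $2K$, and
\item a set $\calP$ of at most $Cd^2\theta^{-5}$ polynomials $P$ with $\norm{P}_1\le C$,
\end{itemize}
with the following property. If a linear functional $\Lambda$ on $\bbC[X]$ satisfies
\begin{equation}\label{eq:size}
|\Lambda(X^j)|\le\theta^{-r}\qquad(0\le j\le d+1),
\end{equation}
then at least one of the following alternatives holds.
\begin{enumerate}[\upshape(a)]
\item There is $P\in\calP$ such that $|\Lambda(P)|\ge1$ and $|\Lambda(P)|\ge K|\Lambda(XP)|$.
\item There is $\zeta\in Z$ such that $|\Lambda(X^j(1-\zeta X)^r)|\le C$ for all $0\le j\le d-r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be a $\theta$-net of cardinality $O(\theta^{-2})$ in the closed disc of radius $2K$. Put $R:=(1+2K)^r$. The closed disc of radius $R$ has a subset $N\ni0$ of cardinality $O(\theta^{-3})$ such that, for each $t_0$ in this disc, some $t\in N$ satisfies
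\[
|t-t_0|\le\theta|t_0|+\theta^r .
\]
Indeed, $O(\log(1/\theta))$ dyadic annuli cover $\{\theta^r\le|t_0|\le R\}$, and each of them requires $O(\theta^{-2})$ points. All implicit constants depend only on $K$ and $r$. Define
\[
\calP:=\big\{X^j(1-\zeta X)^s-tX^l:\ 0\le j,l\le d,\ 0\le s\le r,\ \zeta\in Z,\ t\in N\big\}.
\]
Suppose that \eqref{eq:size} holds and (a) fails. Then
\begin{equation}\label{eq:tame}
|\Lambda(P)|\le1+K|\Lambda(XP)|\qquad(P\in\calP).
\end{equation}
Choose $l\in\{0,\dots,d\}$ such that $u':=\Lambda(X^{l+1})$ has maximal modulus, and put $u:=\Lambda(X^l)$. If $|u'|\le1$, then $|\Lambda(X^j)|\le1+K$ for $0\le j\le d$, and (b) holds as soon as $C\ge(1+K)R$.

So let $|u'|>1$. Then $|u|\le2K|u'|$ by~\eqref{eq:tame}, and we can pick $\zeta\in Z$ with $|u/u'-\zeta|\le\theta$. Let $P=X^j(1-\zeta X)^s$ with $s\le r$ and $j+s\le d$. By the choice of $l$, the number $t_0:=\Lambda(XP)/u'$ has modulus at most $R$. Take $t\in N$ as above. By~\eqref{eq:size},
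\[
e:=|t-t_0||u'|\le\theta|\Lambda(XP)|+1 .
\]
Applying~\eqref{eq:tame} to $P-tX^l$ gives $|\Lambda(P)-tu|\le1+Ke$. Since
\[
\Lambda\big((1-\zeta X)P\big)=\big(\Lambda(P)-tu\big)+(t-t_0)u+(u/u'-\zeta)\Lambda(XP),
\]
we conclude that
\[
\big|\Lambda\big((1-\zeta X)P\big)\big|\le1+3Ke+\theta|\Lambda(XP)|\le4K\big(\theta|\Lambda(XP)|+1\big).
\]
Induction over $s$, starting from~\eqref{eq:size}, now shows that
\[
\big|\Lambda\big(X^j(1-\zeta X)^s\big)\big|\le(8K)^s\theta^{s-r}\qquad(0\le s\le r,\ 0\le j\le d-s).
\]
For $s=r$ this is (b), provided that $C\ge(8K)^r$.
\end{proof}

\end{document}
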